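\documentclass[12pt,notitlepage,amsmath,amssymb,aps,showkeys]{revtex4-1}
\usepackage{hyperref}
\allowdisplaybreaks
\def\p{\partial}
\def\cF{\mathcal{F}}
\def\Tb{\bar{T}}
\def\THP{T_{\rm HP}}

\begin{document}

\title{Canonical ensemble of a hot thin shell and a black hole in AdS space:\\
Exact solution, sharp thresholds, and a new phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the spherically symmetric canonical ensemble of a hot self-gravitating thin shell in anti-de Sitter (AdS) space, with or without a black hole inside, in the zero-loop approximation and in every dimension $d\geq4$. The equation of state is arbitrary, with pressure and energy density obeying $0<p\leq\lambda\epsilon$ for some $\lambda<\frac{1}{d-2}$. For an empty shell we obtain sharp bounds on the mass, on the free energy, and on the temperature of the transition to the Hawking-Page black hole. For a black hole dressed by a shell we find two sharp thresholds. Stable solutions are possible if and only if $\lambda>\lambda_1$, and they can be the favorable phase if and only if $\lambda>\lambda_2$. In four dimensions, $\lambda_1\simeq0.453$ and $\lambda_2\simeq0.492$. For the linear equation of state, the solutions and their stability are found in closed form with full backreaction. When the dressed black hole is favorable, it appears through a first order transition below the Hawking-Page temperature, and the sequence of phases can be reentrant. For shells with the equation of state of bulk radiation, the dressed black hole can be stable exactly when $d\geq7$ and favorable exactly when $d\geq8$.
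\end{abstract}

\keywords{Statistical ensembles, matter thin shell, anti-de Sitter, black hole thermodynamics}

\maketitle

\section{Introduction}

Heat can be stored in matter. It can also be stored in a black hole, which has an entropy \cite{bekenstein} and a temperature \cite{hawking}. A gravitating system in contact with a reservoir may thus hold its energy in the one, in the other, or in both, and it is for statistical mechanics to decide among these possibilities.

The tool for this decision is the Euclidean path integral of Gibbons and Hawking \cite{gh}. In anti-de Sitter (AdS) space, Hawking and Page found that a large black hole is stable and takes over from hot AdS in a first order transition \cite{hp}, a result that holds in higher dimensions \cite{witten}. York stabilized the black hole with a cavity instead \cite{york}. By imposing the constraints on the paths, one obtains a reduced action whose second variation decides stability \cite{wy}.

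Matter that gravitates is harder to include. Self-gravitating radiation in AdS has been treated numerically \cite{pp,vaganov}, and thin shells \cite{israel} offer a simpler model. For zero cosmological constant, the radial stability of a shell around a black hole was found in \cite{blp}, and ensembles containing both objects were built in \cite{my,lz} and in Chapter 9 of \cite{thesis}. In AdS, the radial motion of shells with linear equations of state was studied in \cite{mas}. Riojas \cite{riojas} extended the analysis of \cite{blp} to AdS and found a window of joint mechanical and thermal stability, the latter judged by the specific heat at the position of the shell. Black shells, which replace the horizon rather than surround it, were found to dominate over hot AdS below the Hawking-Page temperature \cite{blackshell}.

The closest work is that of Fernandes, Gandum, and Lemos \cite{fgl}. They built the canonical ensemble of an empty shell in four-dimensional AdS and solved it numerically for one equation of state, with pressure equal to one third of the energy density. They found four solutions, of which one is fully stable, a maximum temperature, and a first order transition to the black hole. They left open the phase structure for other equations of state and the sector that contains both a black hole and a shell.

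In this work, we address both problems in every dimension $d\geq4$. We prove that the four solutions of \cite{fgl} exist for every linear equation of state softer than the conformal one, and we give them in closed form. We show that their extreme values bound those of all matter with $0<p\leq\lambda\epsilon$. Our main result concerns the black hole dressed by a shell. For such matter there are explicit thresholds $\lambda_1<\lambda_2$, given in Eqs.~\eqref{lam1} and \eqref{lam2}. For $\lambda\leq\lambda_1$ no dressed black hole is stable, for $\lambda\leq\lambda_2$ none is favorable, and neither threshold can be raised. The phases found in \cite{fgl} are therefore not altered by the missing sector. Above $\lambda_2$ there is a new phase, whose structure we determine for the linear equation of state without treating the shell as a perturbation.

The paper is organized as follows. In Sec.~\ref{s2}, we set up the ensemble. In Sec.~\ref{s3}, we obtain the stationary conditions and some general consequences of stability. In Sec.~\ref{s4}, we give the thermodynamics. In Sec.~\ref{s5}, we solve the linear equation of state. In Sec.~\ref{s6}, we find the favorable states. In Sec.~\ref{s7}, we conclude.

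We set $\hbar$, $c$, the Boltzmann constant, and the AdS length to one, and write $d=n+2$ with $n\geq2$. Energies and entropies are measured in units of $\mathcal N=\frac{n\Omega_n}{16\pi G}$, where $\Omega_n$ is the area of the unit $n$-sphere. Surface densities and pressures are measured in units of $\frac{n}{8\pi G}$.

\section{Canonical ensemble of a hot thin shell and a black hole in AdS space and the reduced action}
\label{s2}

\subsection{Geometry and constraint equations}

We consider static spherically symmetric Euclidean spaces with a shell at radius $\alpha$ and temperature $\Tb$ at the conformal boundary. Inside the shell, $i=1$, and outside it, $i=2$, the Hamiltonian constraint gives
\begin{equation}
ds_i^2=b_i^2\,d\tau^2+\frac{dr^2}{f_i}+r^2d\Omega_n^2\,,\qquad f_i=1+r^2-\frac{\mu_i}{r^{n-1}}\,.
\end{equation}
The total mass is $\mu_2$. If the center is regular, then $\mu_1=0$ and we call the shell empty. If there is a horizon at $r_+<\alpha$, then $\mu_1=r_+^{n-1}(1+r_+^2)$ and we call the black hole dressed.

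Let $k_i=\sqrt{f_i(\alpha)}>0$, and let $\epsilon>0$ be the energy density of the shell. The constraint at the shell is $k_1-k_2=\alpha\epsilon$, i.e.,
\begin{equation}
\mu_2=\mu_1+2\alpha^n\epsilon\,k_1-\alpha^{n+1}\epsilon^2\,.
\label{mu2}
\end{equation}
We use throughout the abbreviations
\begin{equation}
x=\alpha^2,\quad y=\frac{k_2}{k_1},\quad t=1-y,\quad a=\frac{n-1}{n+1},\quad h(r)=(n+1)(r^2+a)\,.
\end{equation}
When its argument is omitted, $h$ means $h(\alpha)$.

\subsection{Matter equations of state}

The matter is described by an entropy density $s(\epsilon)$, twice differentiable for $\epsilon>0$, with $s(0)=0$. Its temperature, pressure, and total entropy are
\begin{equation}
T_{\rm m}=\frac{1}{s'(\epsilon)}>0\,,\qquad p=T_{\rm m}s-\epsilon\,,\qquad S_{\rm m}=2\alpha^ns\,.
\end{equation}
We write $w=p/\epsilon$. For $0<\lambda<\frac1n$, we say that the equation of state is in the class $\mathcal E_\lambda$ if
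\begin{equation}
0<w\leq\lambda\,,\qquad T_{\rm m}\to0\ \ {\rm as}\ \ \epsilon\to0\,.
\end{equation}
The excluded value $w=\frac1n$ is that of a conformal gas on the shell.

\subsection{Reduced action}

In Hamiltonian form, the action of a static configuration consists of multiples of the constraints and of three further terms \cite{wy,my,fgl}. Infinity contributes the mass divided by $\Tb$, once the AdS action is subtracted. A regular horizon contributes minus the Bekenstein-Hawking entropy. At the shell, the Lagrangian is $\epsilon-T_{\rm m}s$. Its first term enters the constraint, and its second term integrates to $-S_{\rm m}$, since the proper period of Euclidean time there is $1/T_{\rm m}$. The reduced action is thus $I_*=\mathcal N\cF/\Tb$, with
\begin{equation}
\cF(\mu_1,\epsilon,\alpha)=\mu_2-\Tb\,(S_{\rm bh}+S_{\rm m})\,,\qquad S_{\rm bh}=\frac{4\pi}{n}r_+^n\,.
\label{F}
\end{equation}
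For $n=2$ and $\mu_1=0$, this is the reduced action of \cite{fgl}.

There are four sectors, namely, pure hot AdS, the bare black hole, the empty shell, and the dressed black hole. As in \cite{fgl}, a solution is a stationary point of $\cF$ within its sector, and it is stable if the Hessian is positive definite or marginally so. A solution is favorable if it has the least free energy among all stable solutions at the given $\Tb$.

\section{The zero-loop approximation and stability criteria}
\label{s3}

\subsection{The stationary conditions}

The Hawking temperature is $T_{\rm H}=d\mu_1/dS_{\rm bh}=h(r_+)/(4\pi r_+)$, which we regard as a function of $\mu_1$. Define
\begin{equation}
q(w)=n-1+2nw\,.
\end{equation}
Using $2\alpha k_1\p_\alpha k_1=h-(n-1)k_1^2$ and $T_{\rm m}s=(1+w)\epsilon$, one finds from Eqs.~\eqref{mu2} and \eqref{F} that
\begin{align}
\p_{\mu_1}\cF&=y-\frac{\Tb}{T_{\rm H}}\,,\qquad\qquad
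\p_\epsilon\cF=2\alpha^n\Big(k_2-\frac{\Tb}{T_{\rm m}}\Big)\,,\label{d1}\\
\p_\alpha\cF&=\alpha^{n-1}\epsilon\Big[\frac{h}{k_1}-q(w)k_2+2n(1+w)\Big(k_2-\frac{\Tb}{T_{\rm m}}\Big)\Big]\,.\label{d2}
\end{align}
The stationary conditions are then
\begin{equation}
k_1k_2=\frac{h}{q(w)}\,,\qquad \Tb=k_2T_{\rm m}\,,\qquad \Tb=y\,T_{\rm H}\,,
\label{stat}
\end{equation}
the last being absent for an empty shell. The first is the junction condition for the pressure. That it involves only the product $k_1k_2$ is known from the asymptotically flat case \cite{blp,riojas}.

\subsection{The stability criteria}

Equations~\eqref{d1} and \eqref{d2} also give, at fixed $\mu_1$ and $\mu_2$,
\begin{equation}
T_{\rm m}\,dS_{\rm m}=\alpha^{n-1}\epsilon\Big[q(w)-\frac{h}{k_1k_2}\Big]d\alpha\,.
\label{mech}
\end{equation}
For an empty shell, stability splits into two conditions \cite{fgl}. Mechanical stability requires that $S_{\rm m}$ be a maximum in $\alpha$ at fixed $\mu_2$. Thermodynamic stability requires that $\mu_2$ increase with $\Tb$.

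A black hole brings a third variable. At fixed $\epsilon$ and $\alpha$, one has
\begin{equation}
\frac{\p\mu_2}{\p\mu_1}=y\,,\qquad
\frac{\p^2\mu_2}{\p\mu_1^2}=-\frac{t}{2\alpha^{n-1}k_1^2}<0\,,
\label{concave}
\end{equation}
so the total mass is strictly concave in the mass of the black hole. The condition $\p^2_{\mu_1}\cF\geq0$ then forces $dT_{\rm H}/d\mu_1>0$, which is $r_+^2>a$. Every stable dressed black hole therefore obeys
\begin{equation}
\mu_1>\mu_0\equiv\frac{2n}{n+1}\,a^{\frac{n-1}{2}}\,.
\label{lower}
\end{equation}

\subsection{The heaviest black hole that a shell can surround}

The first of Eqs.~\eqref{stat} can be written as $k_1^2=h/(q(w)y)$. Since $y<1$ and $w\leq\lambda$, it implies
\begin{equation}
\mu_1<\alpha^{n-1}\Big(1+x-\frac{h}{q(\lambda)}\Big)=\frac{2(1-u)}{q(\lambda)}\,x^{\frac{n-1}{2}}(x_0-x)\,,
\label{ineq}
\end{equation}
where
\begin{equation}
u=n\lambda\,,\qquad x_0=\frac{u}{1-u}\,.
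\end{equation}
The right-hand side of Eq.~\eqref{ineq} is largest at $x=ax_0$. Thus, for every equation of state in $\mathcal E_\lambda$,
\begin{equation}
\mu_1<\mu_{\rm c}(\lambda)\equiv\frac{4u}{(n+1)(n-1+2u)}\Big(\frac{au}{1-u}\Big)^{\frac{n-1}{2}}\,.
\label{upper}
\end{equation}
The function $\mu_{\rm c}$ increases from $0$ to $\infty$ as $\lambda$ goes from $0$ to $\frac1n$.

\section{Thermodynamics in the zero-loop approximation}
\label{s4}

The free energy $F$ of a solution is its value of $\cF$. Along a branch of solutions, stationarity gives $dF=-S\,d\Tb$ with $S=S_{\rm bh}+S_{\rm m}$, and so the mean energy is $\mu_2$. Pure hot AdS has $F=0$. The bare black hole has $\Tb=T_{\rm H}$ and
\begin{equation}
F_{\rm bh}(r_+)=\mu_1-T_{\rm H}S_{\rm bh}=\frac1n\,r_+^{n-1}(1-r_+^2)\,.
\label{Fbh}
\end{equation}
This vanishes at the Hawking-Page point, where $r_+=1$, $\mu_1=2$, $\Tb=\THP=\frac{n}{2\pi}$, and $\THP S_{\rm bh}=2$.

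For an empty shell, $k_1^2=1+x$, and Eq.~\eqref{stat} gives
\begin{equation}
y=\frac{H(x)}{q(w)}\,,\qquad H(x)\equiv\frac{h}{1+x}=n+1-\frac{2}{1+x}\,.
\label{yH}
\end{equation}
The free energy is $F_{\rm sh}=\alpha^n\epsilon\,[k_1+k_2-2(1+w)k_2]$. Eliminating $w$ through $2nwy=H-(n-1)y$, we obtain, for any equation of state,
\begin{equation}
\mu_2=\alpha^{n-1}(1+x)(1-y^2)\,,\qquad
F_{\rm sh}=\frac1n\,\alpha^{n-1}(1-y)\big[1-x-y(1+x)\big]\,.
\label{Fsh}
\end{equation}

\section{Specific case of a thin shell with linear barotropic equation of state}
\label{s5}

\subsection{The solutions}

We now take
\begin{equation}
p=\lambda\epsilon\,,\qquad T_{\rm m}=z\,\epsilon^{1/\gamma}\,,\qquad \gamma=1+\frac1\lambda\,,
\label{linear}
\end{equation}
with a constant $z>0$. This equation of state is in $\mathcal E_\lambda$. For $n=2$ and $\lambda=\frac13$ it is the one of \cite{fgl}, and $z$ is proportional to the parameter of the same name there. We write $q=q(\lambda)$ and $\mu=\mu_1$, and define
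\begin{equation}
\theta=\frac{\Tb}{z}\,,\qquad \Gamma=\gamma+1\,,\qquad \xi=\frac{x}{x+a}\,.
\end{equation}
Note that $\gamma u=n+u$, $\Gamma u=q+1$, and $\alpha h'=2\xi h$, and that $\xi>u$ is equivalent to $x>ax_0$.

With $k_1^2=h/(qy)$ and $\epsilon=k_1t/\alpha$, the first two of Eqs.~\eqref{stat} are solved in terms of $\alpha$ and $t$ by
\begin{equation}
\mu=\alpha^{n-1}\Big(1+x-\frac{h}{qy}\Big)\,,\qquad
\theta^\gamma=\frac{t}{\alpha}\,y^{\frac{\gamma-1}{2}}\Big(\frac hq\Big)^{\frac\Gamma2}\,.
\label{sol}
\end{equation}
Empty shells have $\mu=0$. Dressed black holes have $\mu>0$ and $\Tb=yT_{\rm H}(\mu)$. Negative values of $\mu$ are allowed below only as a formal device.

\subsection{Stability of the shell at fixed interior mass}
\label{s5b}

At a point given by Eq.~\eqref{sol}, one has $\alpha\p_\alpha k_1=k_1(u-\frac{qt}{2})$. Differentiating Eqs.~\eqref{d1} and \eqref{d2} then gives
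\begin{align}
\cF_{\epsilon\epsilon}&=\frac{2\alpha^nk_1}{\gamma\epsilon}(1-\Gamma t)\,,\qquad
\cF_{\epsilon\alpha}=2\alpha^{n-1}k_1\Big(u-t-\frac{qt}{2}\Big)\,,\nonumber\\
\cF_{\alpha\alpha}&=\alpha^{n-2}\epsilon k_1\Big[2qy(\xi-u)+2\gamma u(u-t)-\frac{q^2t^2}{2}\Big]\,.
\end{align}
With $\Gamma u=q+1$, the determinant factorizes,
\begin{equation}
\cF_{\epsilon\epsilon}\cF_{\alpha\alpha}-\cF_{\epsilon\alpha}^2=\frac{\alpha^{2n-2}h}{\gamma}\,\Delta\,,\qquad
\Delta=4(\xi-u)(1-\Gamma t)-\Gamma q\,t^2\,.
\label{Delta}
\end{equation}
The shell is thus stable at fixed $\mu$ exactly in the region $\mathcal R$ where $\Gamma t<1$ and $\Delta\geq0$. This requires $\xi>u$, so no shell with $\lambda\geq\frac1n$ is stable. For $\lambda<\frac1n$, the region is $x>ax_0$ and $0<t\leq t_{\rm max}(\alpha)$, where $t_{\rm max}$ increases from zero with $\alpha$. In $\mathcal R$ one has $\Gamma\xi-1=\Gamma(\xi-u)+q>0$.

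The derivatives of Eq.~\eqref{sol} are
\begin{align}
\p_\alpha\ln\theta^\gamma&=\frac{\Gamma\xi-1}{\alpha}>0\,,&
\p_t\ln\theta^\gamma&=\frac{1-\Gamma t/2}{ty}>0\,,\nonumber\\
\p_\alpha\mu&=-\frac{\alpha^{n-2}h}{qy}\big[2(\xi-u)+qt\big]<0\,,&
\p_t\mu&=-\frac{\alpha^{n-1}h}{qy^2}<0\,,
\label{partials}
\end{align}
where the signs hold in $\mathcal R$. Along a curve of constant $\theta$, therefore, $\alpha$ decreases with $t$, and
\begin{equation}
y\,\frac{d\mu}{dt}=\frac{\alpha^{n-1}h}{2qy}\times\frac{\Delta}{t\,(\Gamma\xi-1)}\,.
\label{dmudt}
\end{equation}
Three properties follow.

(i) On the boundary $\Delta=0$, $\theta$ increases from $0$ to $\infty$ and $\mu$ decreases from $\mu_{\rm c}$ to $-\infty$. Each curve of constant $\theta$ thus starts at $t\to0$, $\alpha\to\infty$, $\mu\to-\infty$ and meets the boundary once, at a mass $\mu_{\rm e}(\theta)$. By Eq.~\eqref{dmudt}, $\mu$ increases along the curve. Hence there is exactly one stable shell for each $\mu\leq\mu_{\rm e}(\theta)$ and none otherwise. The function $\mu_{\rm e}$ is continuous and decreasing, with $\mu_{\rm e}\to\mu_{\rm c}$ as $\theta\to0$.

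(ii) Let $y(\mu,\theta)$ be the value of $y$ for this shell. By Eq.~\eqref{dmudt}, it decreases strictly with $\mu$, and $\p_\mu y\to-\infty$ at $\mu_{\rm e}$. It also decreases strictly with $\theta$, because
\begin{equation}
\frac{d\theta}{dt}\Big|_\mu=-\frac{\p_\alpha\theta}{\p_\alpha\mu}\,\frac{d\mu}{dt}\Big|_\theta>0
\end{equation}
inside $\mathcal R$. Moreover, Eq.~\eqref{sol} bounds $t/\theta^\gamma$ from above in $\mathcal R$, so $y\to1$ uniformly as $\theta\to0$.

(iii) The function $\ln y$ is concave in $\mu$. To see this, we show that both factors in Eq.~\eqref{dmudt} decrease with $t$ along the curve. The logarithmic derivative of the first is
\begin{equation}
\frac1y\Big[1-\frac{(n-1+2\xi)(1-\Gamma t/2)}{t\,(\Gamma\xi-1)}\Big]<\frac1y\Big[1-\frac{n-1+2\xi}{2\xi}\Big]<0\,,
\end{equation}
where $\Gamma t<1$ was used. The second factor equals
\begin{equation}
4\,\frac{\xi-u}{\Gamma\xi-1}\Big(\frac1t-\Gamma\Big)-\frac{\Gamma q\,t}{\Gamma\xi-1}\,.
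\end{equation}
It decreases with $t$ and, since $\Gamma u>1$, increases with $\xi$, while $\xi$ decreases along the curve. So $\mu$ is an increasing concave function of $-\ln y$, which is the claim.

\subsection{Stability of the dressed black hole}

Evaluate $\cF$ on the stable shell with interior mass $\mu$, and subtract its value $F_{\rm sh}$ at $\mu=0$. By Eq.~\eqref{d1}, the result is
\begin{equation}
\Phi(\mu)=\int_0^\mu y(\mu',\theta)\,d\mu'-\Tb\,S_{\rm bh}(\mu)\,,\qquad
\Phi'=\frac{V-\Tb}{T_{\rm H}}\,,\qquad V\equiv y\,T_{\rm H}\,.
\label{Phi}
\end{equation}
The determinant of the full Hessian is the determinant \eqref{Delta} times $\Phi''$. By Eq.~\eqref{dmudt}, this product has a negative limit as $\Delta\to0$, which excludes $\mu=\mu_{\rm e}$. The stable dressed black holes are therefore exactly the points with
\begin{equation}
0<\mu<\mu_{\rm e}(\theta)\,,\qquad V(\mu,\theta)=\Tb\,,\qquad \p_\mu V\geq0\,.
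\label{dressed}
\end{equation}

With $X=r_+^2$, one has
\begin{equation}
\frac{d\ln T_{\rm H}}{d\mu}=\frac{X-a}{(n+1)\,X^{\frac{n-1}{2}}(X+a)^2}\,.
\end{equation}
The logarithmic derivative of this expression with respect to $\ln X$ is $\frac{X}{X-a}-\frac{n-1}{2}-\frac{2X}{X+a}$. It equals $-\frac1n$ at $X=1$ and decreases with $X$. Together with property (iii), this shows that $\ln V$ is strictly concave for $\mu\geq2$. At each temperature there is thus at most one stable dressed black hole with $r_+\geq1$.

\subsection{The four branches of the empty shell}
\label{s5d}

For $\mu=0$, Eq.~\eqref{yH} gives the whole family of solutions. With $0<x<x_0$ and $b=\frac{n-1+u}{n+u}>a$, it is
\begin{equation}
\mu_2=\frac{4(1-u)(n+u)}{q^2}\,\frac{x^{\frac{n-1}{2}}(x_0-x)(x+b)}{1+x}\,,\qquad
\theta=\frac{h}{q\sqrt{1+x}}\Big[\frac{2(1-u)(x_0-x)}{q\sqrt{x(1+x)}}\Big]^{\frac1\gamma}.
\label{empty}
\end{equation}
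The logarithmic derivative of the mass,
\begin{equation}
\frac{d\ln\mu_2}{dx}=\frac{n-1}{2x}-\frac{1}{x_0-x}+\frac{1-b}{(x+b)(1+x)}\,,
\label{dmass}
\end{equation}
decreases strictly from $+\infty$ to $-\infty$. So $\mu_2$ has a single maximum $\mu_{\rm max}(\lambda)$, at a point $x_{\rm M}$. There $\frac{1}{x_0-x}>\frac{n-1}{2x}$, i.e., $x_{\rm M}>ax_0$. Since $h/(k_1k_2)$ increases with $\mu_2$ at fixed $\alpha$, Eq.~\eqref{mech} shows that the shell is mechanically stable where $d\mu_2/dx<0$ and unstable where $d\mu_2/dx>0$.

For the temperature, one has
\begin{equation}
D(x)\equiv\frac{d\ln\theta^\gamma}{dx}=\frac{\gamma}{x+a}-\frac{\Gamma}{2(1+x)}-\frac{1}{x_0-x}-\frac{1}{2x}\,.
\label{D}
\end{equation}
The numerator of $D$ is a cubic. One of its roots is below $-1$, because $D\simeq\frac{\gamma}{2x}$ as $x\to-\infty$ and $D\to+\infty$ as $x\to-1^-$. At both ends of $(0,x_0)$, $D\to-\infty$. At $x_{\rm M}$, we eliminate $\frac{1}{x_0-x}$ by Eq.~\eqref{dmass} and use $a<b<1$ and $\gamma-1=\frac nu$, which gives
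\begin{equation}
D=\frac{\gamma}{x+a}-\frac{1}{x+b}-\frac{\gamma-1}{2(1+x)}-\frac{n}{2x}>\frac{n}{2x}\Big(\frac\xi u-1\Big)>0\,.
\end{equation}
Hence $D$ has exactly two zeros in $(0,x_0)$, and they obey $x_1<x_{\rm M}<x_2$.

\emph{For every $d\geq4$ and $0<\lambda<\frac1n$, the empty shell has exactly four branches. It is unstable in both senses on $(0,x_1)$, only mechanically unstable on $(x_1,x_{\rm M})$, only thermodynamically unstable on $(x_{\rm M},x_2)$, and fully stable on $(x_2,x_0)$.}

The stable branch runs from $\Tb=0$ to the maximum temperature $T_{\rm f}=z\,\theta(x_2)$. The free energy vanishes at both ends of $(0,x_0)$ and obeys $dF=-S\,d\Tb$. It is therefore negative on the stable branch, and its least value over all four branches is $F_{\rm min}(\lambda)\equiv F_{\rm sh}(x_2)$. By Eqs.~\eqref{yH} and \eqref{Fsh}, this value does not depend on $z$.

\section{Hot thin shell versus bare and dressed black holes in AdS}
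\label{s6}

\subsection{Empty shell versus bare black hole}
\label{s6a}

Consider any empty shell solution with equation of state in $\mathcal E_\lambda$. By Eq.~\eqref{yH}, $1>y\geq H(x)/q(\lambda)$. The mass in Eq.~\eqref{Fsh} is then at most that of the linear shell with the same radius, so $\mu_2\leq\mu_{\rm max}(\lambda)$.

If $F_{\rm sh}<0$, Eq.~\eqref{Fsh} shows that $F_{\rm sh}$ decreases when $x$ is raised at fixed $y$. Since $H$ increases to $n+1>q(\lambda)$, we can raise $x$ until $H(x)=q(\lambda)y$, which is a linear shell. So $F_{\rm sh}\geq F_{\rm min}(\lambda)$. Define $T_{\rm b}(\lambda)$ as the Hawking temperature of the radius $r_{\rm b}>1$ that solves
\begin{equation}
r_{\rm b}^{n-1}(r_{\rm b}^2-1)=-nF_{\rm min}(\lambda)\,.
\end{equation}
Above $T_{\rm b}$, the stable bare black hole has a lower free energy than every empty shell.

Suppose next that an empty shell and a bare black hole have the same temperature and the same $F\leq0$. For an object of mass $M$, put $P=\frac12(M+nF)$ and $Q=\frac12(M-nF)$. The black hole has $P=r_+^{n-1}$ and $Q=r_+^{n+1}$, so $P^{n+1}/Q^{n-1}=1$. By Eq.~\eqref{Fsh}, the shell has $P=\alpha^{n-1}t$ and $Q=P\,(x+y+xy)$, so
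\begin{equation}
\frac{P^{n+1}}{Q^{n-1}}=\frac{x^{n-1}t^2}{(x+y+xy)^{n-1}}<1\,.
\end{equation}
For $0<P\leq Q$, this ratio increases with $M$ at fixed $F$. The black hole thus has the larger mass, and hence the larger entropy. It follows that the two free energies can cross only in one direction as $\Tb$ rises.

For the linear equation of state, the shell has the lower free energy at $\THP$ if it exists there, and it has $F_{\rm sh}=F_{\rm min}$ at $T_{\rm f}$. So there is exactly one crossing if $T_{\rm f}\geq T_{\rm b}$ and none otherwise. When $z$ is such that $T_{\rm f}=T_{\rm b}$, the crossing is at $T_{\rm b}$. No stable dressed black hole competes there, since $\mu_{\rm e}=0$.

\emph{For every equation of state in $\mathcal E_\lambda$, empty shells obey $\mu_2\leq\mu_{\rm max}(\lambda)$ and $F_{\rm sh}\geq F_{\rm min}(\lambda)$. A first order transition between a favorable empty shell and the bare black hole has positive latent heat and occurs at $\THP\leq\Tb\leq T_{\rm b}(\lambda)$. The linear equation of state attains $\mu_{\rm max}$, $F_{\rm min}$, and $T_{\rm b}$.}

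For $d=4$ and $\lambda=\frac13$, the zeros of Eqs.~\eqref{dmass} and \eqref{D} are roots of
\begin{equation}
24x^3+29x^2-23x-10=0\,,\qquad 12x^3+11x^2-29x+2=0\,,
\end{equation}
respectively, so $x_{\rm M}\simeq0.763$ and $x_2\simeq1.116$. These give a maximum gravitational radius of $0.459$ and $T_{\rm b}\simeq0.336$. Both agree with the numerical values in \cite{fgl}, which are now seen to be bounds for the whole class $\mathcal E_{1/3}$.

\subsection{The threshold for a stable dressed black hole}

Equations~\eqref{lower} and \eqref{upper} are compatible only if $\mu_{\rm c}(\lambda)>\mu_0$. This is $\lambda>\lambda_1$, where $u=n\lambda_1$ is the unique root in $(0,1)$ of
\begin{equation}
\frac{2u}{n-1+2u}\Big(\frac{u}{1-u}\Big)^{\frac{n-1}{2}}=n\,.
\label{lam1}
\end{equation}

Conversely, let $\lambda>\lambda_1$ and take the linear equation of state. Choose $\mu_0<\mu_-<\mu_+<\mu_{\rm c}$ and $T_{\rm H}(\mu_-)<\Tb<T_{\rm H}(\mu_+)$. For large $z$, properties (i) and (ii) give $\mu_+<\mu_{\rm e}$ and $V(\mu_-)<\Tb<V(\mu_+)$. Then Eq.~\eqref{dressed} has a solution between $\mu_-$ and $\mu_+$.

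\emph{A stable dressed black hole exists for some equation of state in $\mathcal E_\lambda$ if and only if $\lambda>\lambda_1$.}

\subsection{The threshold for a favorable dressed black hole}
\label{s6c}

Consider a stable dressed black hole with any equation of state in $\mathcal E_\lambda$. Let $F_{\rm d}$ be its free energy, and mark its shell variables with a star. We remove the black hole while keeping $\epsilon_*$ and $\alpha_*$ fixed. The concavity \eqref{concave} gives $\mu_2(0)<\mu_2(\mu_1)-y_*\mu_1$. With $\Tb=y_*T_{\rm H}$ and Eq.~\eqref{Fbh}, this becomes
\begin{equation}
\cF(0,\epsilon_*,\alpha_*)<F_{\rm d}-y_*F_{\rm bh}(r_+)\,.
\label{remove}
\end{equation}
The configuration on the left is not a solution. We now show that there is a stable empty shell with no larger free energy, by minimizing $\cF(0,\epsilon,\alpha)$ over the strip $0\leq\epsilon\leq\epsilon_*$, $\alpha\geq0$.

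First, we locate the original shell. The relation $h/k_{1*}^2=q(w_*)y_*<n+1$ is equivalent to $2\alpha_*^{n-1}>(n+1)\mu_1$. With Eq.~\eqref{lower}, it gives $\alpha_*^{n-1}>n\,a^{(n-1)/2}>1$. The last inequality reads $2>\sqrt3$ for $n=2$, and follows from $a^{-(n-1)/2}<e$ for $n\geq3$. Hence
\begin{equation}
k_{1*}k_{2*}=\frac{h(\alpha_*)}{q(w_*)}>\frac{2n}{n+1}>1\,.
\end{equation}

Second, we examine the edge $\epsilon=\epsilon_*$ of the strip. There $k_1$ and $k_2$ take the values $\hat k_1=\sqrt{1+\alpha^2}$ and $\hat k_2=\hat k_1-\alpha\epsilon_*$. The function $\hat k_2$ is convex and obeys $\alpha\hat k_2'=(\hat k_1\hat k_2-1)/\hat k_1$. At $\alpha_*$ one has $\hat k_i>k_{i*}$, so $\hat k_2'(\alpha_*)>0$. Therefore
\begin{equation}
\hat k_2(\alpha)>k_{2*}=\frac{\Tb}{T_{{\rm m}*}}\qquad{\rm for}\quad\alpha\geq\alpha_*\,.
\label{edge}
\end{equation}
The inequality $\hat k_2'(\alpha_*)>0$ also gives $\epsilon_*<1$, so $k_2>0$ on the whole strip.

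Third, we show that the minimum exists. Since $d\ln s/d\ln\epsilon=\frac{1}{1+w}\geq\frac{1}{1+\lambda}$, one has $s\leq C\epsilon^{1/(1+\lambda)}$ on the strip for some constant $C$. Using $k_1+k_2>\alpha$ and minimizing over $\epsilon$, we get
\begin{equation}
\cF(0,\epsilon,\alpha)=\alpha^n\big[\epsilon(k_1+k_2)-2\Tb s\big]
\geq\alpha^n\big[\alpha\epsilon-2\Tb C\epsilon^{\frac{1}{1+\lambda}}\big]
\geq-C'\alpha^{\,n-\frac1\lambda}\,,
\end{equation}
for another constant $C'$. This bound tends to zero as $\alpha\to\infty$. On the other hand, $\cF$ is negative for small $\epsilon>0$, because $T_{\rm m}\to0$ implies $s/\epsilon\to\infty$. Since $\cF$ vanishes at $\epsilon=0$ and at $\alpha=0$, its minimum is attained at a point with $\epsilon>0$ and $0<\alpha<\infty$.

Fourth, suppose that this point is on the edge. Then $\p_\epsilon\cF\leq0$ and $\p_\alpha\cF=0$ there. By Eqs.~\eqref{d1} and \eqref{edge}, the first condition gives $\hat k_2\leq\Tb/T_{{\rm m}*}$ and $\alpha<\alpha_*$. Now,
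\begin{equation}
\frac{h}{\hat k_1\hat k_2}=H(x)\Big(1-\frac{\epsilon_*\alpha}{\sqrt{1+\alpha^2}}\Big)^{-1}
\end{equation}
increases with $\alpha$ and is less than $q(w_*)$ at $\alpha_*$. So Eq.~\eqref{d2} gives $\p_\alpha\cF<0$, a contradiction.

The minimum is thus interior, and it is a stable empty shell at the same temperature. By Eq.~\eqref{remove}, its free energy obeys
\begin{equation}
F_{\rm sh}<F_{\rm d}-y_*F_{\rm bh}(r_+)\,.
\label{key}
\end{equation}
As $F_{\rm bh}\geq0$ for $r_+\leq1$, a favorable dressed black hole must have $r_+>1$, i.e., $\mu_1>2$. By Eq.~\eqref{upper}, this requires $\mu_{\rm c}(\lambda)>2$. This is $\lambda>\lambda_2$, where $u=n\lambda_2$ is the unique root in $(0,1)$ of
\begin{equation}
\frac{2u}{n-1+2u}\Big(\frac{u}{1-u}\Big)^{\frac{n-1}{2}}=(n+1)\Big(\frac{n+1}{n-1}\Big)^{\frac{n-1}{2}}\,.
\label{lam2}
\end{equation}

The temperature $\Tb=y_*T_{\rm H}$ of such a phase is also confined. Since $\mu_1>\mu_{\rm c}(\lambda_2)$, the definition of $\mu_{\rm c}$ gives $k_{1*}^2<h/q(\lambda_2)$, and so $y_*>q(\lambda_2)/q(\lambda)$. Therefore
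\begin{equation}
\frac{q(\lambda_2)}{q(\lambda)}\,\THP<\Tb<T_{\rm H}(\mu_{\rm c}(\lambda))\,.
\label{window}
\end{equation}

\emph{A favorable dressed black hole exists for some equation of state in $\mathcal E_\lambda$ if and only if $\lambda>\lambda_2$. It then has $r_+>1$ and obeys Eq.~\eqref{window}.} We have shown necessity. Sufficiency is shown next.

\subsection{Favorable states above the threshold}

Take the linear equation of state with $\lambda>\lambda_2$ and any fixed $z$. By Eq.~\eqref{key}, only dressed black holes with $\mu>2$ need be considered. Since $\ln V$ is strictly concave there and $\p_\mu V\to-\infty$ at $\mu_{\rm e}$, a stable one exists exactly when $\mu_{\rm e}(\theta)>2$ and
\begin{equation}
V(2,\theta)<\Tb\leq V_{\rm max}(\theta)\equiv\max_{2\leq\mu\leq\mu_{\rm e}}V(\mu,\theta)\,.
\label{J}
\end{equation}
It is unique. We call its mass $\mu_{\rm d}$, so that $F_{\rm d}-F_{\rm sh}=\Phi(\mu_{\rm d})$, and we note that $\Phi$ decreases strictly on $[2,\mu_{\rm d}]$. The functions $\mu_{\rm e}$, $V(2,\theta)$, and $V_{\rm max}$ are continuous and decrease with $\theta=\Tb/z$. The temperatures obeying Eq.~\eqref{J} thus form an interval $(T_{\rm a},T_{\rm e}]$, possibly empty.

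We first compare with the empty shell. By stationarity and property (ii), $\Phi(\mu_{\rm d})$ decreases strictly with $\Tb$. Since $y$ decreases with $\mu$ and $\THP S_{\rm bh}(2)=2$, Eq.~\eqref{Phi} gives
\begin{equation}
y(2,\theta)-\frac{\Tb}{\THP}<\frac{\Phi(2)}{2}<y(0,\theta)-\frac{\Tb}{\THP}\,.
\label{sandwich}
\end{equation}
As $\Tb\to T_{\rm a}$, one has $\mu_{\rm d}\to2$ and the left-hand side tends to zero, so $\Phi(\mu_{\rm d})$ has a positive limit. For $\Tb\geq y(0,\theta)\THP$, one has instead $\Phi(\mu_{\rm d})<\Phi(2)<0$. So $\Phi(\mu_{\rm d})$ vanishes at most once, at a temperature $T_{\rm c}$, and
\begin{equation}
T_{\rm c}<y(0,\theta)\,\THP<\THP\,.
\end{equation}

We now compare with the other two sectors. Pure hot AdS is never favorable in this interval, since $F_{\rm sh}<0$. Below $\THP$, the same holds for the bare black hole. For $\Tb\geq\THP$, the mass $\mu_{\rm b}$ of the stable bare black hole obeys $2\leq\mu_{\rm b}<\mu_{\rm d}$, because $T_{\rm H}(\mu_{\rm d})=\Tb/y>\Tb$. Using $y<1$, we obtain
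\begin{equation}
F_{\rm d}<F_{\rm sh}+\Phi(\mu_{\rm b})<\mu_{\rm b}-\Tb S_{\rm bh}(\mu_{\rm b})=F_{\rm bh}\,.
\end{equation}

Finally, fix any $\Tb$ with $\THP\leq\Tb<T_{\rm H}(\mu_{\rm c})$. Then $V(2,\theta)<\Tb$, and properties (i) and (ii) give $V_{\rm max}>\Tb$ for large $z$. The dressed black hole is thus stable and favorable at this temperature. This completes the proof that the threshold $\lambda_2$ is sharp. It also shows that the upper bound in Eq.~\eqref{window} is sharp.

\emph{For the linear equation of state with $\lambda>\lambda_2$ and any $z$, the dressed black hole is favorable on a single temperature interval $[T_{\rm c},T_{\rm e}]$ or not at all. The interval is nonempty for all large $z$. At $T_{\rm c}$ there is a first order transition from the empty shell, and $T_{\rm c}<\THP$.}

At $T_{\rm e}$ the dressed solution ceases to exist, and the least free energy jumps up to that of the empty shell or of the bare black hole, as compared in Sec.~\ref{s6a}. Both outcomes occur. For large $z$, $T_{\rm e}$ tends to $T_{\rm H}(\mu_{\rm c})>\THP$ while $F_{\rm sh}\to0$, so the bare black hole takes over.

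To obtain the other outcome, note that $V_{\rm max}(\theta)$ decreases continuously and strictly, from $T_{\rm H}(\mu_{\rm c})>\THP$ at $\theta\to0$ to a value below $\THP$ at $\mu_{\rm e}=2$. Since $y(0,\theta)<1$, we can pick $\theta$ with
\begin{equation}
y(0,\theta)\,\THP<V_{\rm max}(\theta)<\THP\,,
\end{equation}
and set $z=V_{\rm max}(\theta)/\theta$. Equations~\eqref{J} and \eqref{sandwich} then give $T_{\rm c}<T_{\rm e}=V_{\rm max}(\theta)<\THP$. Just above $T_{\rm e}$ the empty shell still exists, because $\mu_{\rm e}>2$, and it is favorable again. \emph{For every $\lambda>\lambda_2$ there are thus values of $z$ with the reentrant sequence empty shell, dressed black hole, empty shell.}

\subsection{Values of the thresholds and critical dimensions}

In $d=4$, Eqs.~\eqref{lam1} and \eqref{lam2} become
\begin{equation}
40\lambda_1^3-6\lambda_1-1=0\,,\qquad 896\lambda_2^3-162\lambda_2-27=0\,,
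\end{equation}
so $\lambda_1\simeq0.453$ and $\lambda_2\simeq0.492$. The new phase is then confined to nearly conformal matter, and Eq.~\eqref{window} shows that $T_{\rm c}$ lies at most about one percent below $\THP$. In $d=5$, one has $\lambda_1=\frac{\sqrt3}{6}$ and $\lambda_2=\frac{2\sqrt2}{9}$.

The choice made in \cite{fgl} is the pressure of bulk radiation, which in $d$ dimensions is $\lambda=\frac{1}{n+1}$. For it,
\begin{equation}
\frac{\mu_{\rm c}}{\mu_0}=\frac{2\,n^{\frac{n-1}{2}}}{n^2+2n-1}\,,\qquad
\mu_{\rm c}=\frac{4n\,(an)^{\frac{n-1}{2}}}{(n+1)(n^2+2n-1)}\,.
\end{equation}
The ratio equals $\frac{2\sqrt2}{7}$, $\frac37$, and $\frac{16}{23}$ for $n=2,3,4$. It exceeds one for $n\geq5$, since $2n^2>n^2+2n-1$. For $n=5$, one has $\mu_{\rm c}=\frac{500}{459}<2$. For $n\geq6$, one has $\mu_{\rm c}>4\left(\frac57\right)^{5/2}n^{7/2}/(n+1)^3$, which increases with $n$ and exceeds $2$ at $n=6$.

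\emph{For a shell with the equation of state of bulk radiation, the dressed black hole can be stable if and only if $d\geq7$, and it can be favorable if and only if $d\geq8$.}

\section{Conclusions}
\label{s7}

We have analyzed the canonical ensemble of a hot thin shell in AdS, including the sector with a black hole inside. The four branches found numerically in \cite{fgl} have been obtained in closed form and shown to exist in every dimension $d\geq4$ for every $0<\lambda<\frac{1}{d-2}$. They give sharp bounds on the mass, free energy, and transition temperature of all softer shells.

The dressed black hole is governed by two facts. The balance of pressure limits the mass that a shell can surround. The concavity of the total mass forces the black hole to have $r_+^2>a$ if it is to be stable, and $r_+>1$ if it is to be favorable. Together they yield the thresholds $\lambda_1$ and $\lambda_2$. The matter of \cite{fgl} lies below both. Above $\lambda_2$, the linear equation of state gives a new phase for all large $z$, which is the regime in which the zero-loop approximation was argued to be reliable \cite{fgl}. An empty shell delays the appearance of the bare black hole beyond the Hawking-Page temperature, whereas the dressed black hole appears before it.

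These results have the same scope as the ensemble of \cite{fgl}. They concern a single shell with no conserved particle number, they compare stationary points of the reduced action, and stability refers to spherically symmetric perturbations. We have not considered contributions from the boundary $k_2=0$ of the configuration space. Fluid shells with positive pressure have nonradial instabilities in asymptotically flat space \cite{ybp,psp}, and a realization of the phases found here would have to control such modes. It would be of interest to know whether thresholds of the same kind hold for matter of finite thickness.

\end{document}
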